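# Resource distribution via Boolean constraints: a proof by lifting single inferences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harland and Pym introduced Boolean-constraint calculi for linear logic and for the logic of bunched implications. Their main theorem says that these calculi are sound and complete at the level of proofs. We derive it, for all their calculi at once, from one lemma about single inferences. The proof needs no weakening lemma and never merges Boolean assignments. We also give two counterexamples showing that the printed rules must be read so that zero-labelled formulas do not block them.

## 1. Known results and what is new

A multiplicative rule divides its side formulas between two premises. The *resource calculi* of Harland and Pym [1] send each side formula to both premises, with complementary Boolean labels. Once the resulting constraints are solved, one erases everything labelled 0.

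Their main theorem [1, Propositions 1–6] concerns the cut-free calculi for multiplicative linear logic (MLL), propositional linear logic (PLL) and bunched implications (BI):

- **Soundness.** The erasure of a resource proof is an ordinary proof.
- **Completeness.** Every ordinary proof is the erasure of a resource proof.

For each logic, [1] uses three inductions: one for soundness, one for a weakening lemma that inserts zero-labelled formulas into a derivation, and one for completeness. At a multiplicative rule, the completeness proof takes two resource proofs, weakens each by the other's context, relabels them and combines their assignments. Fifty inductive cases are written out, and the rest are left as similar.

I know of no other proof. Gheorghiu and Pym [2] place the calculi in a general framework and cite Harland and Pym for this theorem. The recent correctness proofs in [3, 4] concern different methods of context management.

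**What is new** is a shorter proof, based on two changes.

1. We fix the assignment before building the proof. If it takes each value infinitely often, every distribution can be obtained just by choosing suitable fresh variables.
2. We lift a proof from the root upwards, starting at an arbitrary labelled sequent with the right erasure. Nothing already built is ever weakened or relabelled.

Soundness and completeness then become the two halves of one local statement. This is the familiar back-and-forth condition for bounded morphisms [5]. Generalising an induction over padded contexts is also a standard device; see, for example, [4]. No external result is used.

**The reading of the rules.** Taken literally, the rules of [1] allow a zero-labelled formula to block promotion in PLL, and to block →L and exchange in BI. Completeness is then false (Section 4). We use the reading presupposed by Lemmas 2 and 3 of [1], in which such formulas do not block these rules, and make it explicit below. Our soundness result covers the literal rules too. MLL is unaffected.

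## 2. The calculi

### Sequents and labels

A *bunch* is a finite multiset of items. An *item* is a formula, the additive unit $\emptyset_a$, or a pair $(\Gamma;\Delta)$ of bunches. The comma denotes multiset union, and $\emptyset_m$ is the empty bunch. A *context* $K(-)$ is a bunch with one hole in place of an item, at any depth. The bunch $K(\Gamma)$ has the items of $\Gamma$ in that place.

The commutative monoid laws for the comma are thus built in. They are used silently in [1] too, whose ∗R rule can divide $(p,q),r$ into $p,r$ and $q$. The commutative monoid laws for ";" and $\emptyset_a$ generate *coherent equivalence* $\equiv$, which is applied by the explicit exchange rule E.

A BI sequent has the form $\Gamma\vdash\chi$. We write a linear sequent as one multiset of formulas, marked $\ell$ or $r$ according to their side.

In a *labelled* sequent, every item at every depth carries a product of Boolean variables and their complements. An omitted label is 1, and BI succedents have no label. We use the following notation.

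- $\alpha[e]$ gives the label $e$ to each formula and unit of an unlabelled bunch $\alpha$.
- $(\Gamma;\Delta)[e]$, for labelled $\Gamma$ and $\Delta$, is their pair with label $e$.
- $\Gamma.e$ multiplies each top-level label of $\Gamma$ by $e$.
- $\Gamma.V$ multiplies the top-level labels by the distinct variables of a list $V$, one each. $\Gamma.\overline V$ uses their complements.

Given an assignment $v$ of 0 or 1 to the variables, an item is *live* if its label and the labels of all items enclosing it have value 1. Otherwise it is *dead*. The *erasure* $|S|$ of a labelled sequent $S$ deletes the dead items and drops the labels. Bunches, contexts, inferences and trees are erased in the same way.

### Rules

The following conditions apply throughout the two tables.

- The labels $e,e'$, and the labels of all items enclosing the hole of $K$, have value 1.
- The top-level labels of the bunch $D$ have value 0.
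- The variables $V$ and $x$ are fresh.

We write $a$ for the principal formula of a linear rule. The usual active part of the $i$th premise is $\alpha_i$. For example, ⊗L has $a=(\phi\otimes\psi)^\ell$ and $\alpha_1=\phi^\ell,\psi^\ell$, while ∧L has $\alpha_1=(\phi;\psi)$. The proof never inspects these parts.

| Linear rules | Conclusion | Premises |
|---|---|---|
| Axiom | $D,\ p^\ell[e],\ p^r[e']$ | none |
| ⊥L, **1**R | $D,\ a[e]$ | none |
| ⊗R, ⅋L, ⊸L | $\Gamma,\ a[e]$ | $\Gamma.V,\alpha_1[e]$ and $\Gamma.\overline V,\alpha_2[e]$ |
| ⊕R, &L | $\Gamma,\ a[e]$ | $\Gamma,\alpha_1[x],\alpha_2[\overline x]$ |
| !R, ?L (promotion) | $D,\ M,\ a[e]$ | $D,M,\alpha_1[e]$ |
| all other rules | $\Gamma,\ a[e]$ | $\Gamma,\alpha_i[e]$ for each $i$ |

Here $M$ contains only formulas of the forms $(!\phi)^\ell$ and $(?\phi)^r$. The last row includes **0**L and ⊤R, which have no premises. MLL uses only the axiom and the rules for its own connectives.

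| BI rules | Conclusion | Premises |
|---|---|---|
| Axiom, ⊥L, $I$R, 1R | $D,\alpha[e]\vdash\chi$ | none |
| $I$L, 1L, ∗L, ∧L, ∨L | $K(\phi[e])\vdash\chi$ | $K(\alpha_i[e])\vdash\chi$ for each $i$ |
| −∗R, ∧R, ∨R | $\Gamma\vdash\chi$ | $\Gamma,\alpha_i[e]\vdash\chi_i$ for each $i$ |
| →R | $\Gamma\vdash\phi\to\psi$ | $(\Gamma;\phi[e])\vdash\psi$ |
| →L | $K((\Gamma;(D,(\phi\to\psi)[e]))[e'])\vdash\chi$ | $\Gamma\vdash\phi$ and $K((\Gamma;(D,\psi[e]))[e'])\vdash\chi$ |
| ∗R | $\Gamma\vdash\phi*\psi$ | $\Gamma.V\vdash\phi$ and $\Gamma.\overline V\vdash\psi$ |
| −∗L | $K(\Gamma,(\phi\mathbin{-\!\!*}\psi)[e])\vdash\chi$ | $\Gamma.V\vdash\phi$ and $K(\Gamma.\overline V,\psi[e])\vdash\chi$ |
| W | $K((\Gamma;\Delta)[e])\vdash\chi$ | $K(\Gamma.e)\vdash\chi$ |
| C | $K(\Gamma)\vdash\chi$ | $K((\Gamma;\Gamma))\vdash\chi$ |
| E | $\Gamma\vdash\chi$ | $\Delta\vdash\chi$, where $\Gamma\approx\Delta$ |

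In the first row, $\alpha\vdash\chi$ is one of $\phi\vdash\phi$, $\bot\vdash\phi$, $\emptyset_m\vdash I$ and $\emptyset_a\vdash1$. In the third, $\chi_i$ is the usual succedent, and $\alpha_i$ is empty except in −∗R. In C, the top-level labels of $\Gamma$ have value 1. In −∗L, the hole of $K$ is alone in its multiset; this is the maximality condition of [1].

The labelled equivalence $\approx$ is generated by two kinds of step:

- **(i)** apply a commutative monoid law for ";" and $\emptyset_a$ at any depth, where the pairs and units displayed in the law have labels of value 1;
- **(ii)** move an item whose label has value 0 to the top level.

Step (ii) expresses the convention of [1, §4] that labelling is "transparent to coherent equivalence" and that the position of a zero-labelled bunch "may be arbitrary". The literal rules mentioned in Section 1 omit (ii) and take $D$ empty in promotion and →L.

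The **ordinary rules** are read from the same tables. Drop $D$ and all labels, and replace:

- $\Gamma.V$ and $\Gamma.\overline V$ by any $\Gamma_1$ and $\Gamma_2$ with $\Gamma=\Gamma_1,\Gamma_2$;
- $\alpha_1[x],\alpha_2[\overline x]$ by either $\alpha_1$ or $\alpha_2$;
- $\approx$ by $\equiv$.

These are the usual cut-free rules. Maximality does not restrict the ordinary −∗L rule, because any neighbours of the hole can be counted as part of $\Gamma_2$.

A *$v$-inference* is an instance of a labelled rule whose conditions hold under $v$. A *$v$-proof* is a finite tree of $v$-inferences with no open premises. A *resource proof*, in the sense of [1], is such a tree together with the values of its variables, where the endsequent is labelled by distinct variables of value 1.

## 3. The proof

Fix an assignment $v$ that takes each of the values 0 and 1 infinitely often.

**Lemma.** *For every labelled sequent $S$ and every rule, the ordinary inferences with conclusion $|S|$ are exactly the erasures of the $v$-inferences with conclusion $S$.*

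*Proof.* Under the conditions on $e$, $D$ and $K$, the definition of erasure gives

$$
\begin{gathered}
|\Gamma,\Delta|=|\Gamma|,|\Delta|,\qquad
|(\Gamma;\Delta)[e]|=(|\Gamma|;|\Delta|),\qquad
|K(\Gamma)|=|K|(|\Gamma|),\\
|\alpha[e]|=\alpha,\qquad |\Gamma.e|=|\Gamma|,\qquad |D|=\emptyset_m.
\end{gathered}\tag{1}
$$

We first treat all rules other than E together.

*Conclusions.* By (1), any match of $S$ with the conclusion of the labelled rule erases to a match of $|S|$ with the conclusion of the ordinary rule.

Every match of $|S|$ arises in this way. Indeed, the items of $|S|$ are the live items of $S$, nested in the same way. So a match of $|S|$ already places every live item of $S$, and all conditions requiring value 1 hold.

It remains to place the outermost dead items, each with its contents. Those lying within the part already matched by $K$, $\Gamma$ or $\Delta$ stay with that part. Any other lies in a multiset displayed in the conclusion. Every multiset displayed in the "Conclusion" columns contains $D$, $\Gamma$ or $\Delta$, or fills the hole of $K$, so we add the item to that symbol. There is a choice only in C and −∗L, where we choose $K$ and $\Gamma$ respectively, as their side conditions require. None of $K,D,\Gamma,\Delta$ occurs twice in a conclusion, so these additions cannot conflict.

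*Premises.* Fix a match of $S$, taking $e=1$ if $e$ does not occur in the conclusion. By (1), the labelled premises erase symbol by symbol to the ordinary ones. Only the parts involving fresh variables remain to be checked.

A dead top-level item of $\Gamma$ is dead in both $\Gamma.V$ and $\Gamma.\overline V$. A live one survives in exactly one of them: the first if its new variable has value 1, and the second otherwise. Its interior is unchanged. Hence

$$|\Gamma|=|\Gamma.V|,\ |\Gamma.\overline V|.$$

Every division of $|\Gamma|$ into two parts is obtained, because fresh variables of either value are always available. Likewise, $\alpha_1[x],\alpha_2[\overline x]$ erases to $\alpha_1$ or $\alpha_2$, and either can be obtained by the choice of $x$.

*The rule E.* A step (i) or (ii) either leaves the erasure unchanged or applies a monoid law to it. Thus $\Gamma\approx\Delta$ implies $|\Gamma|\equiv|\Delta|$.

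Conversely, suppose $|\Gamma|\equiv\Theta$. Move the outermost dead items of $\Gamma$ to the top level by (ii). The rest is a copy of $|\Gamma|$ in which every label has value 1. On this copy, use (i) to repeat the steps from $|\Gamma|$ to $\Theta$. The result is a bunch $\Delta\approx\Gamma$ with $|\Delta|=\Theta$. ∎

**Theorem.** *In each of MLL, PLL and BI, and for every labelled sequent $S$, erasure maps the $v$-proofs of $S$ onto the ordinary proofs of $|S|$. It preserves the tree and the rule used at each node.*

*Proof.* By the lemma, each inference of a $v$-proof erases to an ordinary inference.

For surjectivity, induct on an ordinary proof $\Phi$ of $|S|$, for all $S$ at once. The lemma lifts the last inference of $\Phi$ to a $v$-inference with conclusion $S$ and premises $S_1,\dots,S_n$, where $n\ge0$. The immediate subproofs of $\Phi$ prove $|S_1|,\dots,|S_n|$. By induction they lift to $v$-proofs of $S_1,\dots,S_n$. ∎

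Only finitely many variables have been used at any stage, so each new variable can even be chosen fresh for the whole tree.

**Corollary (Harland–Pym, Propositions 1–6).** *In each of MLL, PLL and BI, every resource proof erases to an ordinary proof of its erased endsequent. Every ordinary proof is the erasure of a resource proof.*

*Proof.* For soundness, extend the finite assignment of the resource proof to a $v$ taking both values infinitely often, and apply the theorem. For completeness, take any such $v$, label the given endsequent with distinct variables of value 1, and apply the theorem. ∎

The theorem gives slightly more than the corollary: the endsequent may carry arbitrary labels, and a single assignment serves for all proofs.

## 4. Why the rules cannot be read literally

This section is not used in the proof. It justifies the reading adopted in Section 2.

**PLL.** The sequent $p\vdash p\otimes{!\mathbf 1}$ is provable by ⊗R, Axiom, !R and **1**R. Any resource proof of it must end in ⊗R, with a second premise of the form

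$$p[f]\vdash{!\mathbf 1}[e].$$

The only candidate rule for this premise is !R. If !R requires every antecedent formula to begin with "!", including the dead ones, it does not apply. So there is no resource proof. Our rule instead imposes the Boolean constraint that each side formula of the wrong shape has label 0.

**BI.** Consider the sequent

$$q\,;\,(p,\ p\mathbin{-\!\!*}(q\to r))\vdash r.$$

It has a proof $\Phi$ ending in −∗L, with premises $p\vdash p$ and $q;(q\to r)\vdash r$. The latter is obtained by →L from $q\vdash q$ and $q;r\vdash r$.

In a lift of $\Phi$, the second premise of −∗L retains a dead copy of $p$. Writing labels as their values, this premise is, up to the monoid laws,

$$q\,;\,(p[0],\ q\to r)\vdash r.$$

The literal →L rule now needs an item $(\Gamma;q\to r)$ with the displayed assumption $q$ in $\Gamma$.

The monoid laws cannot produce one. They preserve which constructor, comma or semicolon, joins two formula occurrences at their lowest common ancestor. Here $p$ is joined to $q\to r$ by a comma and to $q$ by a semicolon. If $p$ lay in $\Gamma$, it would be joined to $q\to r$ by a semicolon. If it lay outside the item, it would be joined to both formulas by the same constructor. So $\Phi$ has no lift, even with additional E steps.

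Step (ii) removes this obstruction. Given (ii), the bunch $D$ in our →L rule is only an abbreviation: one can move it away by E, apply the printed rule, and move it back. Including it makes the correspondence between proofs exact at every node.
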